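\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\gotA}{\mathfrak{A}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\esselle}{\mathfrak{sl}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\meas}{{\rm meas}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\oo}{\boldsymbol{\omega}}
\newcommand{\nn}{\boldsymbol{\nu}}
\newcommand{\pps}{\boldsymbol{\psi}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\prova}{\noindent{\it Proof. }}
\newcommand{\EP}{\hfill\rule{2.0mm}{2.0mm}\vspace{0.2cm}}

\begin{document}

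\title{\bf Ordered products and reducibility\\
for Bryuno skew-product flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gentile's reducibility theorem for analytic
skew-product flows on $\TTT^{d}\times\SL(2,\RRR)$ with Bryuno frequency
vector, and we bound the measure of the excluded parameters linearly in
the size of the perturbation. The conjugation is written as a product
with one factor for each Fourier shell. In a suitably weighted norm the
resulting equation loses no regularity, and one application of the
contraction principle solves it.
\end{abstract}

\section{Introduction}
\label{sec:1}

This note is about the family of linear systems
\begin{equation}
\dot x = \left( \la A + \eps f(\oo t) \right) x ,
\qquad x\in\SL(2,\RRR) ,
\label{eq:system}
\end{equation}
with real parameters $\la$ and $\eps$. The matrix $A\in\esselle(2,\RRR)$
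is constant, the map $f:\TTT^{d}\to\esselle(2,\RRR)$ is analytic, and
$\TTT=\RRR/2\pi\ZZZ$. The frequency $\oo\in\RRR^{d}$ will be a
\textit{Bryuno vector}: its components are rationally independent and,
with $|\nn|=|\nu_{1}|+\ldots+|\nu_{d}|$ for $\nn\in\ZZZ^{d}$,
\begin{equation}
\sum_{n=0}^{\infty} \frac{1}{2^{n}} \log \frac{1}{\al_{n}} < \infty ,
\qquad \al_{n} := \min_{0<|\nn|\le 2^{n}} |\oo\cdot\nn| .
\label{eq:bryuno}
\end{equation}
The system is called \textit{reducible} if there are an analytic map
$B:\TTT^{d}\to\SL(2,\RRR)$ and a constant $A_{0}\in\esselle(2,\RRR)$
such that the substitution $x=B(\oo t)y$ turns (\ref{eq:system})
into $\dot y=A_{0}y$.

Reducibility for most values of a parameter goes back to the work of
Dinaburg and Sinai \cite{DS} on the Schr\"odinger equation. R\"ussmann
\cite{R1} and Moser and P\"oschel \cite{MP} went beyond Diophantine
frequencies, while for Diophantine frequencies Eliasson \cite{E} reached
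almost every energy. For Bryuno vectors in any dimension, Gentile
\cite{G} proved that (\ref{eq:system}) is reducible for all $\la$ in a
given interval, apart from a set of measure $O(|\eps|^{\sigma})$.
His proof, which allows any $\sigma<1$, resums a tree expansion and
relies on cancellations between self-energy clusters.

Later, the slowly convergent KAM scheme of R\"ussmann \cite{R2} and
P\"oschel \cite{P} was adapted to skew-products by Chavaudret and Marmi
\cite{CM}, and then by Bounemoura, Chavaudret and Liang \cite{BCL}.
The proof in \cite{BCL} is the simplest we know under the Bryuno
condition. It is an infinite iteration with tuned sequences of cutoffs,
strips and error bounds, in which the constant part is normalised anew at
each step and is controlled through the fibred rotation number. It
concerns one system with a non-resonant rotation number, so that a
measure estimate in $\la$ needs a further argument. In another direction,
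Alazard and Shao \cite{AS1,AS2}, developing an idea of H\"ormander
\cite{H}, used paradifferential calculus to replace KAM iterations by
fixed point theorems. Their results include the reducibility of systems
with odd matrix coefficients, in Sobolev spaces and for Diophantine
frequencies.

Here we obtain Gentile's theorem from a single contraction. There is no
KAM iteration, and no use is made of trees, rotation numbers or
paradifferential calculus. The statement is the following.

\begin{theorem}\label{thm:1}
Suppose that $A\in\esselle(2,\RRR)$ has non-zero imaginary eigenvalues,
that $f:\TTT^{d}\to\esselle(2,\RRR)$ is analytic, and that $\oo$ is a
Bryuno vector. There are $\eps_{0},C>0$ such that, whenever
$|\eps|<\eps_{0}$, the system (\ref{eq:system}) is reducible for every
$\la\in\RRR$ outside a set of Lebesgue measure at most $C|\eps|$.
Moreover $A_{0}$ can be taken to be a real multiple of $A$.
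\end{theorem}

This contains Theorem 1 of \cite{G}, with $\sigma=1$ and with the whole
line in place of a bounded interval.

The argument is organised as follows. In Section \ref{sec:2} we write
the conjugation equation as $(D_{\rho}B)B^{-1}=\eps f+\mu A$, where
$D_{\rho}$ is a derivation and $\mu$ is a counterterm. We shall look for
$B$ in the form $(1+Y_{0})(1+Y_{1})\cdots$, where $Y_{k}$ contains only
the harmonics with $|\nn|=k$, and take the functions $Z_{k}=D_{\rho}Y_{k}$
as unknowns. If $B_{k}$ denotes the product up to $1+Y_{k}$, the Leibniz
rule gives
\[
(D_{\rho}B)B^{-1}=\sum_{k\ge0} B_{k-1}Z_{k}B_{k}^{-1} .
\]
In the $k$-th term the factor $Z_{k}$ carries no small divisor, and the
other factors involve only divisors with $|\nn|\le k$. In Section
\ref{sec:3} we turn the Bryuno condition into a norm which absorbs
divisors placed in this way. In Section \ref{sec:4} we check that, in
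that norm, the sum above is a Lipschitz-small perturbation of
$\sum_{k}Z_{k}$, and we solve the equation. The measure estimate, in
Section \ref{sec:5}, is then immediate.

Two remarks close this introduction. The first is about what we borrow.
The complex coordinates and the counterterm are as in \cite{G}, and
counterterms go back to Moser \cite{M}. The widths $r_{k}$ of Section
\ref{sec:3} are a discrete version of the shrinking strips in
\cite{R2,P,CM,BCL}, and encoding the Bryuno sum in one weight recalls
Davie's lemma \cite{D}. Products of near-identity factors appear in every
KAM scheme, and products with one factor per frequency appear in
nonlinear Fourier analysis \cite{TT}. The strategy of separating low from
high frequencies to reach a fixed point problem is that of
\cite{H,AS1,AS2}, and the inverse of the linear operator is extended to
resonant parameters as in \cite{AS2}. What we have not met elsewhere is
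the use of the $Z_{k}$ as simultaneous unknowns, together with the norm
of Lemma \ref{lem:1}.

The second is that the bound $C|\eps|$ is of the right order, as long as
$A_{0}$ is required to be a multiple of $A$. Indeed, if $A$ is the
standard generator of rotations and $f=\diag(1,-1)$, then
(\ref{eq:system}) has unbounded solutions for all $|\la|<|\eps|$.

\section{Preliminary reductions}
\label{sec:2}

After a constant real change of basis and a rescaling of $\la$ we have
$A=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Conjugation by $\left(\begin{smallmatrix}1&-i\\1&i\end{smallmatrix}\right)$
sends this matrix to $\diag(i,-i)$, and sends the real $2\times2$
matrices onto the real algebra
\[
\gotA := \left\{ \begin{pmatrix} a & b \\ b^{*} & a^{*} \end{pmatrix}
: a,b\in\mathbb{C} \right\} ,
\]
where $*$ is complex conjugation. So from now on $A=\diag(i,-i)$, the map
$f$ is traceless with values in $\gotA$, and we seek $B$ with values in
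$\gotA$ and with determinant $1$.

For a complex matrix put $|X|=\max_{p}(|X_{p1}|+|X_{p2}|)$. For a
function $X(\pps)=\sum_{\nn}X_{\nn}\ee^{i\nn\cdot\pps}$ on $\TTT^{d}$
and $r>0$, put
\[
\|X\|_{r} := \sum_{\nn\in\ZZZ^{d}} |X_{\nn}| \, \ee^{r|\nn|} .
\]
The $\gotA$-valued functions with $\|X\|_{r}<\infty$ are analytic and
form a real Banach algebra, with $\|1\|_{r}=1$. In terms of Fourier
coefficients, $X$ is $\gotA$-valued if and only if
$X_{3-p,3-q,-\nn}=X_{pq,\nn}^{*}$ for all $p,q\in\{1,2\}$ and all $\nn$.
We write $\Pi_{k}X$ for the sum of the harmonics of $X$ with $|\nn|=k$,
and $\langle X\rangle$ for the diagonal part of the average $X_{\vzero}$.
Both are $\gotA$-valued if $X$ is.

For $\rho\in\RRR$ let $D_{\rho}X:=\oo\cdot\partial X-\rho\,(AX-XA)$. The
substitution $x=B(\oo t)y$ turns (\ref{eq:system}) into $\dot y=\rho Ay$
provided that
\begin{equation}
D_{\rho}B = \left( \eps f + \mu A \right) B , \qquad \la=\rho+\mu .
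\label{eq:conj}
\end{equation}
The operator $D_{\rho}$ obeys the Leibniz rule, and it multiplies
$X_{pq,\nn}$ by $i s_{pq,\nn}$, where
\[
s_{pq,\nn} := \oo\cdot\nn + 2(p-q)\rho .
\]

To measure these divisors define the non-increasing sequence
\[
\de_{0}:=1 , \qquad
\de_{k} := (1+k)^{-d-1} \min\Big\{ 1 ,
\min_{0<|\nn|\le k}|\oo\cdot\nn| \Big\} , \quad k\ge1 .
\]
It satisfies
\begin{equation}
S := \sum_{\nn\in\ZZZ^{d}} \de_{|\nn|} < \infty , \qquad
\sum_{k=1}^{\infty} \frac{\log (1/\de_{k})}{k(k+1)} < \infty .
\label{eq:delta}
\end{equation}
The first bound is due to the factor $(1+k)^{-d-1}$. The second follows
from (\ref{eq:bryuno}), because for $2^{n-1}\le k<2^{n}$ the inner
minimum is at least $\al_{n}$, and the sum of $1/(k(k+1))$ over these
$k$ is $2^{-n}$.

Fix $\g\in(0,1]$, to be chosen in Section \ref{sec:5}. The
\textit{resonant set} is
\begin{equation}
R := \bigcup_{\nn\in\ZZZ^{d}} \left\{ \rho\in\RRR :
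|\oo\cdot\nn+2\rho| < \g\de_{|\nn|} \right\} ,
\qquad \meas(R) \le S\g .
\label{eq:res}
\end{equation}
For every $\rho\in\RRR$, resonant or not, let $G_{\rho}$ be the operator
which multiplies $X_{pq,\nn}$ by $-i\,h_{|\nn|}(s_{pq,\nn})$, where
\[
h_{k}(s) := \frac{s}{\max\{ s^{2} , \g^{2}\de_{k}^{2} \}} .
\]
Since $h_{k}$ is odd and $s_{3-p,3-q,-\nn}=-s_{pq,\nn}$, the operator
$G_{\rho}$ preserves $\gotA$-valued trigonometric polynomials. Moreover
\begin{equation}
|h_{k}(s)| \le (\g\de_{k})^{-1} , \qquad
|h_{k}(s)-h_{k}(s')| \le (\g\de_{k})^{-2}|s-s'| .
\label{eq:h}
\end{equation}
If $\rho\notin R$, then $|s_{pq,\nn}|\ge\g\de_{|\nn|}$ except when $p=q$
and $\nn=\vzero$. Hence
\begin{equation}
D_{\rho}G_{\rho}\Pi_{k}X = \Pi_{k}\left( X-\langle X\rangle \right)
\qquad \hbox{for } \rho\notin R , \quad k\ge0 .
\label{eq:inverse}
\end{equation}

\section{Weighted norms}
\label{sec:3}

For $j\ge1$ set $b_{j}:=2\log(\de_{j-1}/\de_{j})\ge0$, so that
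$b_{1}+\ldots+b_{k}=\log\de_{k}^{-2}$. From
$1/j=\sum_{k\ge j}1/(k(k+1))$ and (\ref{eq:delta}) we get
\begin{equation}
\sum_{j=1}^{\infty}\frac{b_{j}}{j} =
\sum_{k=1}^{\infty} \frac{\log \de_{k}^{-2}}{k(k+1)} < \infty .
\label{eq:b}
\end{equation}
Choose $\ka>0$ with $\|f\|_{2\ka}<\infty$, and define, for integers
$k,m\ge0$,
\[
r_{k} := \ka + \sum_{j>k}\frac{b_{j}}{j} , \qquad
\phi(m) := \ka m + \sum_{j=1}^{\infty} b_{j}
\min\Big\{ 1,\frac{m}{j} \Big\} .
\]
Thus $r_{0}\ge r_{1}\ge\ldots\ge\ka$. We shall work in the real Banach
space of $\gotA$-valued functions for which the norm
\[
\|X\| := \sum_{\nn\in\ZZZ^{d}} |X_{\nn}| \, \ee^{\phi(|\nn|)}
\]
is finite. Note that $\|X\|=\sum_{k}\|\Pi_{k}X\|$ and
$\|X\|\ge\|X\|_{\ka}$.

\begin{lemma}\label{lem:1}
One has $\|f\|<\infty$. For all $k\ge0$ and all $X$,
\begin{equation}
\|X\| \le \de_{k}^{-2} \|X\|_{r_{k}} , \qquad
\|\Pi_{k}X\| = \de_{k}^{-2} \|\Pi_{k}X\|_{r_{k}} .
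\label{eq:key}
\end{equation}
\end{lemma}

\prova By (\ref{eq:b}) and dominated convergence, $\phi(m)/m\to\ka$ as
$m\to\infty$, so $\|f\|<\infty$. In the definition of $\phi(m)$, bound
the minimum by $1$ for $j\le k$ and by $m/j$ for $j>k$. This gives
$\phi(m)\le\log\de_{k}^{-2}+r_{k}m$, with equality for $m=k$, and
(\ref{eq:key}) follows.\EP

In particular, for $j\le k$ we have
$\|\Pi_{j}X\|_{r_{k}}\le\|\Pi_{j}X\|_{r_{j}}=\de_{j}^{2}\|\Pi_{j}X\|$.
The factor $\de_{j}^{2}$ cancels the divisors in (\ref{eq:h}), so that,
for $j\le k$ and $\rho,\rho'\in\RRR$,
\begin{equation}
\|G_{\rho}\Pi_{j}X\|_{r_{k}} \le \frac{\|\Pi_{j}X\|}{\g} , \qquad
\|(G_{\rho}-G_{\rho'})\Pi_{j}X\|_{r_{k}} \le
\frac{2|\rho-\rho'|}{\g^{2}} \, \|\Pi_{j}X\| .
\label{eq:G}
\end{equation}

\section{Convergence of the ordered product}
\label{sec:4}

Let $\UU$ be the closed ball $\|X\|\le\g/80$. With $X\in\UU$ and
$\rho\in\RRR$ we associate the trigonometric polynomials
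\[
Z_{k} := \Pi_{k}\left( X-\langle X\rangle \right) , \qquad
Y_{k} := G_{\rho}\Pi_{k}X , \qquad
B_{k} := (1+Y_{0})(1+Y_{1})\cdots(1+Y_{k}) ,
\]
for $k\ge0$, and we put $B_{-1}:=1$. Clearly
$\sum_{k}\|Z_{k}\|\le\|X\|$. Define
\begin{equation}
N(X,\rho) := \sum_{k=0}^{\infty}
\left( B_{k-1}Z_{k}B_{k}^{-1} - Z_{k} \right) .
\label{eq:N}
\end{equation}

\begin{lemma}\label{lem:2}
For $X\in\UU$ and $\rho\in\RRR$ one has $\|B_{k}-1\|_{r_{k}}\le1/40$ for
all $k\ge0$, the series (\ref{eq:N}) converges absolutely, and
$\|N(X,\rho)\|\le\|X\|/4$. If also $X'\in\UU$ and $\rho'\in\RRR$, then
\begin{equation}
\|N(X,\rho)-N(X',\rho')\| \le \frac{\ell}{2} , \qquad
\ell := \|X-X'\|+\frac{|\rho-\rho'|}{40} .
\label{eq:lip}
\end{equation}
\end{lemma}

\prova Primes denote the objects associated with $(X',\rho')$. Fix $k$.
Since $Y_{j}-Y_{j}'=G_{\rho}\Pi_{j}(X-X')+(G_{\rho}-G_{\rho'})\Pi_{j}X'$,
the bounds (\ref{eq:G}) give
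\[
\sum_{j\le k}\|Y_{j}\|_{r_{k}} \le \frac{1}{80} , \qquad
\sum_{j\le k}\|Y_{j}'\|_{r_{k}} \le \frac{1}{80} , \qquad
\sum_{j\le k}\|Y_{j}-Y_{j}'\|_{r_{k}} \le \frac{\ell}{\g} .
\]
Replacing the factors of $B_{m}$ by those of $B_{m}'$ one at a time,
we find
\[
\|B_{m}-B_{m}'\|_{r_{k}} \le \ee^{1/40} \, \ell/\g \le 2\ell/\g ,
\qquad m\le k .
\]
The special case $(X',\rho')=(0,\rho)$ yields
$\|B_{m}-1\|_{r_{k}}\le1/40$. Hence $B_{m}$ is invertible and
$\|B_{m}^{\pm1}\|_{r_{k}}\le2$. The same holds for $B_{m}'$, and so
$\|B_{k}^{-1}-(B_{k}')^{-1}\|_{r_{k}}\le8\ell/\g$.

For $W=\Pi_{k}W$ write $T_{k}W:=B_{k-1}WB_{k}^{-1}$. We use the
inequality in (\ref{eq:key}), then the bounds just obtained, and finally
the equality in (\ref{eq:key}):
\[
\|(T_{k}-T_{k}')W\| \le \de_{k}^{-2}\|(T_{k}-T_{k}')W\|_{r_{k}}
\le \de_{k}^{-2} \, (2\cdot2+2\cdot8) \, \frac{\ell}{\g} \, \|W\|_{r_{k}}
= \frac{20\,\ell}{\g} \, \|W\| .
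\]
The special case $(X',\rho')=(0,\rho)$ now yields
$\|(T_{k}-1)W\|\le\|W\|/4$. Therefore
$N(X,\rho)=\sum_{k}(T_{k}-1)Z_{k}$ converges absolutely and has norm at
most $\|X\|/4$. Finally
\[
N(X,\rho)-N(X',\rho') = \sum_{k} (T_{k}-1)(Z_{k}-Z_{k}')
+ \sum_{k} (T_{k}-T_{k}')Z_{k}'
\]
has norm at most $\|X-X'\|/4+20\,\ell\,\|X'\|/\g\le\ell/2$.\EP

\begin{lemma}\label{lem:3}
Assume $\|\eps f\|\le\g/160$. There is a function $\mu:\RRR\to\RRR$,
with Lipschitz constant at most $1/40$, such that for each $\rho\notin R$
the equation $D_{\rho}B=(\eps f+\mu(\rho)A)B$ has an analytic solution
$B:\TTT^{d}\to\gotA$ with $\det B=1$.
\end{lemma}

\prova By Lemma \ref{lem:2}, for every $\rho\in\RRR$ the map
$X\mapsto\eps f-N(X,\rho)$ is a contraction of $\UU$ into itself. Its
fixed point $X=X(\rho)$ satisfies
\begin{equation}
X + N(X,\rho) = \eps f ,
\label{eq:fixed}
\end{equation}
and (\ref{eq:lip}) gives $\|X(\rho)-X(\rho')\|\le|\rho-\rho'|/40$. Thus
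$\mu(\rho):=-{\rm Im}\,X_{11,\vzero}(\rho)$ has the stated Lipschitz
constant.

Now let $\rho\notin R$. Then $D_{\rho}Y_{k}=Z_{k}$ by (\ref{eq:inverse}),
and the Leibniz rule applied to $B_{k}=B_{k-1}(1+Y_{k})$ gives
$(D_{\rho}B_{k})B_{k}^{-1}=(D_{\rho}B_{k-1})B_{k-1}^{-1}
+B_{k-1}Z_{k}B_{k}^{-1}$. Hence
\begin{equation}
D_{\rho}B_{k} = \Big( \sum_{j=0}^{k} B_{j-1}Z_{j}B_{j}^{-1} \Big) B_{k} .
\label{eq:leibniz}
\end{equation}
By Lemma \ref{lem:2} and (\ref{eq:G}) we have
$\|B_{k}-B_{k-1}\|_{\ka}\le2\|Y_{k}\|_{\ka}\le2\|\Pi_{k}X\|/\g$. So
$B_{k}$ converges in the norm $\|\cdot\|_{\ka}$ to an analytic function
$B$, with $\|B-1\|_{\ka}\le1/40$. In the same norm the sum in
(\ref{eq:leibniz}) converges to $X-\langle X\rangle+N(X,\rho)$, which
equals $\eps f-\langle X\rangle$ by (\ref{eq:fixed}). Taking the limit in
each Fourier coefficient we obtain
\[
D_{\rho}B = \left( \eps f-\langle X\rangle \right) B .
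\]

As $B$ is $\gotA$-valued and close to $1$, its determinant is real and
positive. Since $f$ and $A-BAB^{-1}$ are traceless,
\[
\oo\cdot\partial \log\det B =
\tr\big( (\oo\cdot\partial B)B^{-1} \big) = -\tr\langle X\rangle .
\]
The left hand side has zero average and the right hand side is constant,
so both vanish. It follows that $X_{11,\vzero}$ is imaginary, that is
$\langle X\rangle=-\mu(\rho)A$. It also follows, by the rational
independence of the components of $\oo$, that $\det B$ is constant.
Dividing $B$ by the square root of this constant completes the proof.\EP

\section{Reducibility outside a small measure set}
\label{sec:5}

\noindent{\it Proof of Theorem \ref{thm:1}.}
We may suppose $\eps f\neq0$. Put $\eps_{0}:=1/(160\|f\|)$ and, for
$|\eps|<\eps_{0}$, choose $\g:=160\|f\|\,|\eps|\in(0,1)$. Let $\mu$ be the
function given by Lemma \ref{lem:3}. The map
$\Lambda(\rho):=\rho+\mu(\rho)$ is a homeomorphism of $\RRR$ onto $\RRR$,
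with Lipschitz constant less than $2$. Hence, by (\ref{eq:res}),
\[
\meas(\Lambda(R)) \le 2S\g = 320\,S\,\|f\|\,|\eps| .
\]
If $\la\notin\Lambda(R)$, then $\la=\rho+\mu(\rho)$ for some
$\rho\notin R$, and Lemma \ref{lem:3} provides a solution $B$ of
(\ref{eq:conj}). In the original coordinates $B$ is an analytic map into
$\SL(2,\RRR)$ which reduces (\ref{eq:system}) to a real multiple
of $A$.\EP

The construction also gives the analytic dependence on $\eps$ at fixed
$\rho$, which is part of Lemma 22 in \cite{G}. Keep $\g$ and
$\rho\notin R$ fixed. The proof of Lemma \ref{lem:2} applies unchanged to
functions whose values are arbitrary complex matrices, and $N$ is then
holomorphic in $X$. The iterates of the contraction, started at $0$, are
holomorphic in the disc $|\eps|<\g/(160\|f\|)$ and converge uniformly
there. Thus $X$, $B$ and $iX_{11,\vzero}$ are holomorphic in this disc,
and the last of these equals $\mu(\rho)$ for real $\eps$.

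\end{document}
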